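# Higher Floer Operations and the Fundamental Group

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

This paper studies which curves contribute to the higher genus operations on Floer homology. The operations are defined by counting curves in all homology classes. We show that the curves in nonspherical classes cancel. This holds in a linear range of degrees for every manifold, and in all degrees under a condition on the fundamental group.

Let $M$ be a closed connected symplectic manifold of dimension $2n$ with fundamental group $\pi$. Assume for now that $M$ is monotone, so that $[\omega]=\kappa c_1$ on $\pi_2(M)$ for some $\kappa\ge0$. The Floer complex is graded modulo $2N_0$, where $N_0$ generates the values of $c_1$ on $\pi_2(M)$. Betz and Råde [BR] count perturbed pseudoholomorphic curves of genus $g$ with $k=k^-+k^+$ punctures over chains in a space $\mathfrak J_{g,k^-,k^+}$ of framed surfaces. The result is an operation
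$$Q:H_*(\mathfrak J_{g,k^-,k^+})\to H\bigl(CF^*(M)^{\otimes k^-}\otimes CF_*(M)^{\otimes k^+}\bigr).$$
Their main theorem, [BR] Thm. 4.3.2, gives $Q$ a well defined degree only for $g=0$. For $g\ge1$ the degree is mixed, and they recover the expected value $2n(1-g-k^-)$ on $H_0$ alone; see [BR] Lemma 4.4.1.

The obstacle is that a curve of positive genus carries a class $\beta$ in $H_2(M)/\pi_2(M)=H_2(\pi)$. This class also affects compactness. The energy bound of [BR] §3.5 rests on the claim that index and asymptotics determine area, and monotonicity on $\pi_2$ does not imply this. For example, the self-covers of a two-torus have index zero and unbounded area. One must therefore regard $Q$ as a possibly infinite sum of maps $Q_\beta$. The term $Q_0$ is a finite count of the expected degree.

Let $\beta\ne0$ and $\sigma\in H_q(\mathfrak J_{g,k^-,k^+})$. We prove three vanishing theorems.

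- Theorem 4.1.3 states that $Q_\beta\sigma=0$ if $5q\le2g$, with integer coefficients. Over any field it suffices that $3q\le2g-4$, which is Harer's stable range up to an additive constant.
- Theorem 4.1.2 applies to all $q$ when $k\ge1$. It states that $Q_\beta\sigma$ is annihilated by the $q$-th power of the quantum Euler class, and over a field by its square.
- Theorem 4.2.1 applies to all $g$, $k$ and $q$, with integer coefficients. It states that $Q_\beta\sigma=0$ unless $\beta$ comes from a subgroup of $\pi$ that fixes a point in every tree on which $\pi$ acts.

Suppose, for instance, that $\pi$ is residually free or embeds in a right-angled Artin group. Then $Q=Q_0$ on all of homology, so $Q$ is a finite count of pure degree and satisfies both gluing laws with no Novikov variable. In §4.3 we drop monotonicity, and prove the corresponding theorems for the rational Gromov–Witten classes of every closed symplectic manifold.

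We do not prove that $Q_\beta$ vanishes for all groups in all degrees. The remaining case is described in §4.4.

Later constructions of Floer operations and Gromov–Witten classes include [PSS], [RT], [FO], [HS], [AMS], [Hi], [HH] and [BX]. They weaken the hypothesis on $M$ or allow nodal domains. To our knowledge they do not restrict the classes that contribute in higher genus. The closest earlier result is Teleman's reconstruction theorem [T]. In characteristic zero, for semisimple quantum cohomology, it expresses all genera through genus zero, so that only spherical classes occur. Our use of handles and homological stability follows his. Our proofs need neither semisimplicity nor characteristic zero.

The method is to deform the domains, differently for each homotopy class, until that class requires more energy than a solution can have. Energy as a function on Teichmüller space goes back to [SY]. The convexity of energy for maps to trees comes from [GS] and [KS], and its first variation is studied in [We]. Stabilizing a homomorphism by trivial handles appears in [DT], and §3.3 uses a point-pushing argument of the kind found in [HV].

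## §2. Operations Sorted by Homotopy Class

### 2.1. The maps $Q_\beta$.

Let $M$ be monotone. Fix a regular pair $(H,J)$ whose periodic orbits are all contractible, and fix coherent orientations. Coefficients lie in an arbitrary commutative ring unless stated otherwise.

Let $\Sigma$ be the closed oriented surface of genus $g$, with $k$ punctures marked on it and a tangent ray at each. A *datum* $(j,\Delta,R)$ consists of a conformal structure, disjoint discs around the punctures, and an inhomogeneous term. The equation is $\bar\partial u+R(\cdot,u)=0$, and on the discs it is required to be Floer's equation. The diffeomorphisms that fix the punctures and rays act on the data. The quotient of the free locus is denoted $\mathfrak J^*_{g,k^-,k^+}$ in [BR] §2.2, and we write $\mathfrak J$ for it. It has the weak homotopy type of the classifying space of this group. Its homology is computed by generic, or *semi-regular*, cubes, and $Q$ counts the isolated solutions over such a cube.

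Let $\Phi$ be the set of conjugacy classes of homomorphisms $\pi_1(\Sigma)\to\pi$. For $\phi\in\Phi$ put $\beta(\phi)=\phi_*[\Sigma]\in H_2(\pi)$. Capping off the ends of a solution $u$ gives a map $\Sigma\to M$, unique up to adding spheres. Hence $u$ determines an element $\phi_u\in\Phi$. Let $Q_\beta$ count the solutions with $\beta(\phi_u)=\beta$.

The class $[\omega]-\kappa c_1$ induces a homomorphism $\omega':H_2(\pi)\to\mathbb R$. Likewise $c_1$ induces a homomorphism $H_2(\pi)\to\mathbb Z/N_0$.

**Lemma 2.1.1.** *For solutions of a given index, $\int u^*\omega-\omega'(\beta(\phi_u))$ is bounded, independently of the datum.*

*Proof.* Fix a capping disc for each periodic orbit, and let $A\in H_2(M)$ be the class of the capped map. By excision, the index is $2c_1(A)$ plus a constant determined by $g$ and the limiting orbits; see [BR] §3.3. So $c_1(A)$ is bounded. Finally, $\omega(A)=\kappa c_1(A)+\omega'(\beta(\phi_u))$. ∎

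Thus the energy bound used in [BR] is valid once $\omega'(\beta)$ is bounded above. The element $\phi_u$ is constant on components of the moduli spaces, and does not change when a Floer cylinder breaks off. The class $\beta$ is additive under gluing. The arguments of [BR] §3 and §4.3 therefore prove the following form of their theorems. We write $\diamond$ for gluing two surfaces and $\varkappa$ for gluing a surface to itself. The same symbols denote the corresponding contractions of Floer complexes.

**Proposition 2.1.2.** *Each $Q_\beta$ is an equivariant chain map of degree $2n(1-g-k^-)+2c_1(\beta)$ modulo $2N_0$. On homology,*
$$Q_\beta(\sigma_1\diamond\sigma_2)=\sum_{\beta_1+\beta_2=\beta}Q_{\beta_1}\sigma_1\diamond Q_{\beta_2}\sigma_2,\qquad Q_\beta(\varkappa\sigma)=\varkappa Q_\beta\sigma,$$
*and the sum is finite.*

### 2.2. The energy of a homomorphism.

In this subsection $M$ is any closed symplectic manifold, with the metric of a compatible almost complex structure. We may assume $\pi\ne1$.

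**Definition 2.2.1.** *For a conformal structure $j$ on $\Sigma$ and $\phi\in\Phi$, let $\mathcal E(j,\phi)$ be the infimum of $\frac12\int|dv|^2$ over maps $v:\Sigma\to M$ that induce $\phi$.*

**Lemma 2.2.2.**

1. *If the identity $(\Sigma,j)\to(\Sigma,j')$ is $K$-quasiconformal, then $\mathcal E(j',\phi)\ge K^{-1}\mathcal E(j,\phi)$.*
2. *Given $j$ and $E$, only finitely many $\phi$ have $\mathcal E(j,\phi)\le E$.*
3. *Let $s$ be the least length of a noncontractible loop in $M$. If $(\Sigma,j)$ contains an annulus of modulus $m$ whose core $c$ has $\phi(c)\ne1$, then $\mathcal E(j,\phi)\ge ms^2/2$.*

*Proof.* The first statement holds pointwise for the energy densities. The third follows from Cauchy–Schwarz on the circles of the annulus.

For the second, fix finitely many based loops $c_i$ on $\Sigma$. Choose diffeomorphisms $g_\xi$ isotopic to the identity, with $\xi$ in a closed ball, such that $\xi\mapsto g_\xi(z)$ is a submersion for every $z$. Averaging over $\xi$ shows that, for each $v$, some $\xi$ satisfies
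$$\sum_i\operatorname{length}(v\circ g_\xi\circ c_i)\le C\Bigl(\int|dv|^2\Bigr)^{1/2}.\tag{2.1}$$
Take the $c_i$ to be generators. Tuples of loops in $M$ of bounded length with a common base point fall into finitely many conjugacy classes. ∎

### 2.3. The transfer.

Let $\mathcal B$ be either $\mathfrak J$ or the classifying space of the orbifold $\mathcal M_{g,k}$. It carries a bundle of surfaces with fiberwise conformal structures. Let $p:\mathcal H\to\mathcal B$ be the associated covering space with fiber $\Phi$. A subset $\Psi\subset\Phi$ that is invariant under diffeomorphisms defines a union of components $\mathcal H_\Psi$.

The function $\mathcal E$ is continuous on $\mathcal H$. Let $\mathcal H^{>E}$ be the open set where $\mathcal E>E$. By Lemma 2.2.2, all but finitely many lifts of a cube in $\mathcal B$ lie in $\mathcal H^{>E}$. Summing over the lifts therefore defines a transfer
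$$p^!:H_q(\mathcal B)\to H_q(\mathcal H_\Psi,\mathcal H_\Psi^{>E}).$$

**Definition 2.3.1.** *A class $\sigma\in H_q(\mathcal B)$ is $\Psi$-negligible if $p^!\sigma=0$ for every $E$.*

The target of $p^!$ is a direct sum over the orbits in $\Psi$. So negligibility can be checked one orbit at a time. Put $\Psi_\beta=\{\phi:\beta(\phi)=\beta\}$.

**Proposition 2.3.2.** *If $M$ is monotone and $\sigma\in H_q(\mathfrak J)$ is $\Psi_\beta$-negligible, then $Q_\beta\sigma=0$.*

*Proof.* Restrict to the data for which
$$\int_{\Sigma\setminus\Delta}\sup_M|R|^2<1.$$
This condition is open and conformally invariant. For each $(j,\Delta)$ it defines a convex set of terms $R$. The set is nonempty, since $R$ may be cut off in thin collars around the discs. Hence the restriction changes neither $H_*(\mathfrak J)$ nor $H_*(\mathcal H,\mathcal H^{>E})$.

A cube in $\mathcal H_{\Psi_\beta}$ is a cube in $\mathfrak J$ together with a choice of $\phi$. Counting the solutions with $\phi_u=\phi$ gives a chain map $\widetilde Q$ on the semi-regular cubes, and $Q_\beta$ is the sum of $\widetilde Q$ over all lifts. It suffices to find $E$ such that $\widetilde Q$ vanishes on the $q$-cubes in $\mathcal H^{>E}$, for then $Q_\beta\sigma=\widetilde Q(p^!\sigma)$.

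Let $u$ be a solution counted on a $q$-cube. The constants below are independent of $u$ and of the cube. Off the discs, $\frac12|du|^2-u^*\omega$ is a constant multiple of $|R|^2$. On a cylindrical end, $\int|\partial_tu|^2$ differs from $\int u^*\omega$ by the integrals of $H$ over two loops. Adding these identities and using Lemma 2.1.1 gives
$$\int_{\Sigma\setminus\Delta}|du|^2+\int_\Delta|\partial_tu|^2\le C.$$
On the ends, $|\partial_\theta u|\le|\partial_tu|+\sup|\nabla H|$. So the part $0\le|t|\le1$ of each end has bounded energy, and contains a circle on which $\int|\partial_\theta u|^2$ is bounded.

These circles map to contractible loops, and such loops span discs of uniformly bounded energy. Indeed, each is joined to an inscribed geodesic polygon by an annulus of bounded energy, and the polygons needed form a compact family. Replace $u$ beyond the circles by these discs. The resulting map of $(\Sigma,j)$ induces $\phi_u$ and has energy at most a constant $E$. Thus $\mathcal E(j,\phi_u)\le E$. ∎

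Now let $M$ be any closed symplectic manifold, and let $2g-2+k>0$. The space of stable maps in a class $A\in H_2(M)$ has a rational virtual fundamental class [FO], [HS]. Its push-forward to $\overline{\mathcal M}_{g,k}\times M^k$ is Poincaré dual to the Gromov–Witten class $\Omega_{g,k,A}$. For $\sigma\in H_q(\mathcal B;\mathbb Q)$ we write $\Omega_A(\sigma)\in H^*(M^k;\mathbb Q)$ for its value on the image of $\sigma$.

**Proposition 2.3.3.** *Let $\beta$ be the image of $A$ in $H_2(\pi)$. If $\sigma$ is $\Psi_\beta$-negligible, then $\Omega_A(\sigma)=0$.*

*Proof.* Consider the open set of stable maps that lie over $\mathcal M_{g,k}$. The domain of such a map is a smooth curve $(\Sigma,j)$ with trees of spheres attached, so the map determines an element $\phi\in\Psi_\beta$. This element is locally constant in the Gromov topology. The restriction to $\Sigma$ is holomorphic, so $\mathcal E(j,\phi)\le E:=\omega(A)$.

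Hence this open set maps properly to the closed subset $\{\mathcal E\le E\}\times M^k$ of the oriented orbifold $\mathcal H_{\Psi_\beta}\times M^k$. By Alexander duality, the restricted virtual class defines an element of
$$H^*(\mathcal H_{\Psi_\beta},\mathcal H_{\Psi_\beta}^{>E};\mathbb Q)\otimes H^*(M^k;\mathbb Q).$$
Its push-forward along $p$ is the restriction of $\Omega_{g,k,A}$. So its value on $p^!\sigma$ is $\Omega_A(\sigma)$. ∎

## §3. Stretching

### 3.1. A criterion.

Every $\sigma\in H_q(\mathcal B)$ is carried by a map $B\to\mathcal B$ from a finite simplicial complex of dimension $q$. This gives surfaces $(\Sigma_b,j_b)$ for $b\in B$. Let $\widehat B\to B$ be the pullback of $\mathcal H_\Psi$. Its points are pairs $(b,\phi)$.

A *bounded deformation* is a continuous family of smooth conformal structures $j'_{b,\phi}$ on $\Sigma_b$, parametrized by $\widehat B$, such that the identity $(\Sigma_b,j_b)\to(\Sigma_b,j'_{b,\phi})$ is $K$-quasiconformal for a single constant $K$.

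**Lemma 3.1.1.** *Suppose that for every $E$ there is a bounded deformation with $\mathcal E(j'_{b,\phi},\phi)>E$ on all of $\widehat B$. Then $\sigma$ is $\Psi$-negligible.*

*Proof.* Join $j_b$ to $j'_{b,\phi}$ by the straight line of Beltrami coefficients. The intermediate structures are also $K$-quasiconformal to $j_b$. The remaining data vary in weakly contractible spaces, so we obtain a homotopy $\widehat B\times[0,1]\to\mathcal H_\Psi$ that ends in $\mathcal H^{>E}$.

On all but finitely many lifts of a given simplex of $B$ we have $\mathcal E>KE$. By Lemma 2.2.2, the homotopy keeps these lifts inside $\mathcal H^{>E}$. The sum of the prisms over all lifts of a cycle representing $\sigma$ is therefore a finite chain modulo $\mathcal H^{>E}$. Its boundary represents $\pm p^!\sigma$. ∎

### 3.2. Trees.

A *$\pi$-tree* is a simplicial tree, with edges of length one, on which $\pi$ acts by automorphisms. For such a tree $T$, let $\Psi_T$ be the set of those $\phi$ whose image fixes no point of $T$.

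**Proposition 3.2.1.** *Every class in $H_*(\mathcal B)$ is $\Psi_T$-negligible.*

*Proof.* For $\phi\in\Psi_T$, let $\mathcal E_T(j,\phi)$ be the infimum of the energy $E(v)$ over $\phi$-equivariant Lipschitz maps $v:\widetilde\Sigma\to T$. The energy is computed on a fundamental domain.

There is an equivariant Lipschitz map $\widetilde M\to T$. To construct it, triangulate $M$, map the vertices equivariantly, and extend over the simplices by geodesic coning. If $L$ is its Lipschitz constant, then
$$\mathcal E_T\le L^2\mathcal E.\tag{3.1}$$

Fix generators of $\pi_1(\Sigma)$. By [Se] §I.6.5, a generator or a product of two generators acts on $T$ without a fixed point, and so has translation length at least one. The averaging argument for (2.1) applies to equivariant maps to $T$. As $B$ is compact, it gives a constant $c$ with
$$\mathcal E_T(j_b,\phi)\ge c>0\quad\text{on }\widehat B.\tag{3.2}$$

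We will increase $\mathcal E_T$ by a fixed factor at the cost of a fixed distortion.

*A single surface.* Fix $(j,\phi)$ and a metric in the class $j$. For an equivariant Lipschitz map $v$ there is almost everywhere a covector $\lambda_v$, defined up to sign, such that the speed of $v$ in the direction $X$ is $N_v(X)=|\lambda_v(X)|$. It is the differential of $v$ over the open edges, and it vanishes almost everywhere over the vertices.

Regard $N_v$ as a function on the unit tangent bundle of $\Sigma$, with the product of the area measure and the probability measure on the circles. Then
$$\|N_v\|^2=\tfrac12\int|\lambda_v|^2=E(v).$$
Distance in a tree is convex. So the pointwise midpoint of two maps $v,w$ has speed at most $(N_v+N_w)/2$, and its energy is at least $\mathcal E_T$. The parallelogram law gives
$$\|N_v-N_w\|^2\le2E(v)+2E(w)-4\mathcal E_T.\tag{3.3}$$

For a field $S$ of trace-free symmetric endomorphisms with operator norm $|S|\le1$, put
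$$P_S(v)=\tfrac12\int\langle S\lambda_v,\lambda_v\rangle=2\int\langle SX,X\rangle\,N_v(X)^2.$$
The second equality follows by integrating over each circle. We have $|P_S(v)|\le E(v)$ and
$$|P_S(v)-P_S(w)|\le2\|N_v-N_w\|\bigl(\|N_v\|+\|N_w\|\bigr).\tag{3.4}$$

Let $\delta=2^{-11}$ and $\varepsilon=\delta/4$. Choose $w$ with $E(w)\le(1+\delta)\mathcal E_T$. The measurable field of reflections that fix $\lambda_w$ has $P_S(w)=E(w)$. Smoothing it gives a smooth field $S$ with $|S|<1$ and $P_S(w)\ge\frac34\mathcal E_T$. We claim that
$$E(v)+\varepsilon P_S(v)\ge(1+\varepsilon/2)\,\mathcal E_T\quad\text{for all }v.\tag{3.5}$$
If $E(v)\le(1+\delta)\mathcal E_T$, then (3.3) and (3.4) give
$$|P_S(v)-P_S(w)|\le8\sqrt{\delta(1+\delta)}\,\mathcal E_T\le\tfrac14\mathcal E_T.$$
So $P_S(v)\ge\frac12\mathcal E_T$, and (3.5) follows. Otherwise the left side of (3.5) is at least $(1-\varepsilon)(1+\delta)\mathcal E_T$, which is also enough.

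*Families.* At each point of $\widehat B$, consider the smooth fields $S$ with $|S|<1$ and
$$\inf_v\bigl(E(v)+\varepsilon P_S(v)\bigr)>(1+\varepsilon/4)\,\mathcal E_T.$$
This set is nonempty by (3.5). It is convex, because an infimum of affine functions is concave. The condition is open in $(j,S)$, because a $C^0$-small change multiplies the positive definite integrands by factors close to one. A partition of unity on $\widehat B$ therefore gives a continuous choice of $S$.

Let $j'$ be the conformal structure with cometric $\langle e^{\varepsilon S}\cdot,\cdot\rangle$. It has the same area form as before, and it is $e^\varepsilon$-quasiconformal to $j$. Since $e^{\varepsilon S}\ge1+\varepsilon S$,
$$\mathcal E_T(j',\phi)\ge(1+\varepsilon/4)\,\mathcal E_T(j,\phi).$$

The same step applies to the new family over $\widehat B$. After $r$ steps we have a bounded deformation, with $K=e^{r\varepsilon}$. By (3.1) and (3.2), its energy satisfies $\mathcal E\ge L^{-2}c(1+\varepsilon/4)^r$. Now apply Lemma 3.1.1. ∎

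### 3.3. Handles.

For $k\ge1$ choose a puncture, and let $h$ be the operation of gluing a twice punctured torus to it. This raises the genus by one.

**Proposition 3.3.1.** *If $\sigma\in H_q(\mathfrak J)$, then $h^q\sigma$ is $(\Phi\setminus\{1\})$-negligible.*

The proof uses curve complexes. For a compact surface $S$, the vertices of the curve complex $\mathcal C(S)$ are the isotopy classes of essential simple closed curves. A set of vertices spans a simplex if the curves can be made disjoint. Given $\phi$, call a curve $c$ *good* if $\phi(c)\ne1$, and let $\mathcal C_\phi(S)$ be the full subcomplex on the good curves.

**Lemma 3.3.2.** *Let $S$ have positive genus and one boundary circle, and let $S'$ be obtained by attaching a torus with two holes to $\partial S$. Let $K\subset\mathcal C(S)$ be a finite subcomplex. There is a finite list of null-homotopies of $K\to\mathcal C(S')$ with the following property. If $\phi:\pi_1(S')\to\pi$ is trivial on the attached piece, nontrivial on $S$, and $K\subset\mathcal C_\phi(S)$, then one of them takes place in $\mathcal C_\phi(S')$.*

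*Proof.* Represent the vertices of $K$ by geodesics for a hyperbolic metric on $S$. Choose nearby points $x,y$ in a boundary collar that misses these geodesics. Identify $S'$ with the result of attaching a thin handle to $S$ at $x$ and $y$.

Choose finitely many smooth loops based at $y$ that generate $\pi_1(S)$, avoid $x$, and cross the curves of $K$ transversely and one at a time. Let $\ell$ be one of them. Let $S(t)$ be the surface whose handle has its second foot at $\ell(t)$, and identify $S(t)$ with $S(0)=S'$ by isotopy. Whenever this foot misses the curves of $K$, we obtain a simplicial map $\iota_t:K\to\mathcal C(S')$. The map $\iota_0$ is the given one.

When the foot crosses a curve $c$, only the image of $c$ changes. Its old and new images can be made disjoint from each other, and from the images of all vertices adjacent to $c$. So the old and new maps are contiguous. At $t=1$, let $b$ be the curve that runs along the short arc from $x$ to $y$ and returns through the handle. It misses all curves of $K$, so $\iota_1(K)$ lies in the star of $b$. This gives one null-homotopy for each $\ell$.

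Given $\phi$, choose $\ell$ with $\phi(\ell)\ne1$. The flat $\pi$-bundle on $S(0)$ arises from a flat bundle on $S$ by identifying the fibers at $x$ and $y$ along the short arc. As the foot moves, this identification is transported along $\ell$. The holonomy of curves in $S$ does not change, so every $\iota_t(c)$ is good. At $t=1$ the holonomy of $b$ is conjugate to $\phi(\ell)^{\pm1}$, so $b$ is good. ∎

*Proof of Proposition 3.3.1.* Let $B$ have dimension $q$ and carry $\sigma$. The surfaces of the glued family contain subsurfaces
$$S_0\subset S_1\subset\dots\subset S_q\subset\Sigma,$$
each with one boundary circle, where $S_{i+1}$ is $S_i$ with a two-holed torus attached. The bundle is trivial on $P=\Sigma\setminus\operatorname{int}S_0$. If $q=0$, the whole bundle is trivial and we take $P=\Sigma$. The space $\widehat B$ splits into two open and closed parts, according to whether $\phi$ is trivial on $P$. We construct bounded deformations on each part, and then apply Lemma 3.1.1.

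*The case where $\phi$ is nontrivial on $P$.* Fix simple closed curves that generate $\pi_1(P)$, with annular neighborhoods. For each $\phi$ take the first good curve, and change $j_b$ near it so that its annulus has modulus $m$. Only finitely many families of conformal structures over $B$ are used, so the deformation is bounded. By Lemma 2.2.2, the energy exceeds any given $E$ when $m$ is large.

*The case where $\phi$ is trivial on $P$.* Here $\phi$ is nontrivial on $S_0$ and $q\ge1$, so $\Sigma$ has genus $g\ge2$. Trivialize the bundle over each simplex of $B$. By induction on $i$ we construct a piecewise linear section over the $i$-skeleton of $\widehat B$, with values in $\mathcal C_\phi(S_i)$. We require that over each simplex of $B$ only finitely many maps to $\mathcal C(S_i)$ occur as $\phi$ varies.

For $i=0$, choose a good curve from a fixed finite set of simple generators of $\pi_1(S_0)$. Suppose the section is defined over the $i$-skeleton, and let $\tau$ be an $(i+1)$-simplex of $B$. Only finitely many maps $\partial\tau\to\mathcal C(S_i)$ occur. For each of them, let $K$ be the smallest subcomplex containing its image. Lemma 3.3.2 extends the map over $\tau$ inside $\mathcal C_\phi(S_{i+1})$, in one of finitely many ways. This completes the induction.

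Good curves remain essential in $\Sigma$. We have thus assigned continuously to each $(b,\phi)$ a weighted system $\sum t_ic_i$ of disjoint good curves on $\Sigma_b$, with $\sum t_i=1$. Represent them by geodesics for the hyperbolic metric of $j_b$. Only finitely many curves occur over each simplex, so their lengths have a common bound $L$. By the collar lemma they have disjoint embedded collars of a common width $w$.

In Fermi coordinates the metric on a collar is $d\rho^2+\cosh^2\!\rho\,ds^2$. Fix a nonzero bump function $0\le\chi\le1$ supported in $(-w,w)$. On the collar of $c_i$, replace $d\rho^2$ by $(1+mt_i\chi(\rho))^2d\rho^2$. This is a bounded deformation, with $K=1+m$. Some $t_i$ is at least $1/(3g)$, and the modulus of the corresponding collar is at least
$$\frac{m}{3gL}\int\frac{\chi(\rho)}{\cosh\rho}\,d\rho.$$
By Lemma 2.2.2, the energy again exceeds any given $E$ when $m$ is large. ∎

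## §4. Vanishing Theorems

### 4.1. The Euler class and the stable range.

In §4.1 and §4.2 the manifold $M$ is monotone. Let $\Theta_{g,k^-,k^+}$ be the class of a point in $\mathfrak J_{g,k^-,k^+}$.

Proposition 3.3.1 with $q=0$ shows that $Q_\beta\Theta_{g,k^-,k^+}=0$ for $\beta\ne0$ and $k\ge1$. So the products and relations of [BR] §4.4 hold for $Q_0$. In particular $HF^*(M)$ is a graded commutative ring. Over a field it has a trace $\theta$ for which $\theta(a\cup b)$ is nondegenerate.

The *quantum Euler class* is the even class $e=Q_0\Theta_{1,1,0}$. The operator $Q_0\Theta_{1,1,1}$ is multiplication by $e$ on $HF^*(M)$, and its adjoint on $HF_*(M)$. Let $\mathsf E$ denote this operator, applied at the puncture chosen in §3.3. Proposition 2.1.2 gives
$$Q_\beta(h\sigma)=\mathsf E\,Q_\beta\sigma.\tag{4.1}$$

The next lemma rests on Abrams' observation [A] that the Euler class lies in the socle.

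**Lemma 4.1.1.** *Over a field, $\ker\mathsf E^q\subset\ker\mathsf E^2$ for every $q$.*

*Proof.* By the self-gluing law, $\theta(e\cup a)$ is, up to sign, the supertrace of multiplication by $a$. Let $x$ be even and nilpotent. Then $x\cup a$ is nilpotent for every $a$, so $\theta(e\cup x\cup a)=0$. Hence $e\cup x=0$.

In the finite-dimensional algebra generated by $e$, write $e=e_1+e_2$, where $e_1e_2=0$, the element $e_1$ is invertible on its summand, and $e_2$ is nilpotent. Then $e_2^2=ee_2=0$. So $e^2=e_1^2$ is a multiple of $e^q$. ∎

**Theorem 4.1.2.** *Let $k\ge1$, $\beta\ne0$ and $\sigma\in H_q(\mathfrak J_{g,k^-,k^+})$. Then $\mathsf E^qQ_\beta\sigma=0$. Over a field, $\mathsf E^2Q_\beta\sigma=0$. In particular, $Q_\beta\sigma=0$ in all degrees if $e$ is invertible.*

*Proof.* The set $\Psi_\beta$ does not contain the trivial homomorphism. So $Q_\beta(h^q\sigma)=0$ by Propositions 3.3.1 and 2.3.2. Apply (4.1) and Lemma 4.1.1. ∎

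We use Harer's stability theorem [Ha], with the ranges of Boldsen and Randal-Williams as given in [Wa] Thms. 1.1 and 1.2. It implies the following, with any coefficients.

- For $k\ge1$, the map $h$ from genus $g$ to genus $g+1$ is onto on $H_q$ if $3q\le2g$.
- For $g\ge2$, capping off the puncture of a once punctured surface is onto on $H_q$ if $3q\le2g$.

**Theorem 4.1.3.** *Let $\beta\ne0$. Then $Q_\beta$ vanishes on $H_q(\mathfrak J_{g,k^-,k^+})$ if $5q\le2g$. Over a field it also vanishes if $3q\le2g-4$. In these ranges $Q=Q_0$, which has pure degree $2n(1-g-k^-)$ modulo $2N_0$.*

*Proof.* Assume $k\ge1$. If $5q\le2g$, then $3q\le2(g-q)$. So $\sigma=h^q\sigma'$ for some $\sigma'$ of genus $g-q$, and $Q_\beta\sigma=\mathsf E^qQ_\beta\sigma'=0$. If $3q\le2g-4$, then $\sigma=h^2\sigma'$, and over a field $Q_\beta\sigma=\mathsf E^2Q_\beta\sigma'=0$.

If $k=0$, then in either range $q=0$ or $g\ge2$. So $\sigma$ is obtained by capping off a class with one puncture. The disc contributes only to $Q_0$, and Proposition 2.1.2 reduces the claim to the case $k=1$. ∎

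### 4.2. All degrees.

Call a subgroup of $\pi$ *elliptic* if it fixes a point in every $\pi$-tree. Call a class $\beta\in H_2(\pi)$ *elliptic* if it lies in the image of $H_2(\Lambda)$ for some finitely generated elliptic subgroup $\Lambda$.

**Theorem 4.2.1.** *If $\beta$ is not elliptic, then $Q_\beta$ vanishes on $H_*(\mathfrak J_{g,k^-,k^+})$ for all $g$, $k^-$ and $k^+$, with any coefficients.*

*Proof.* Let $\phi\in\Psi_\beta$. The class $\beta$ comes from the image of $\phi$, so this image is not elliptic. Thus $\phi\in\Psi_T$ for some $\pi$-tree $T$, and the whole orbit of $\phi$ lies in $\Psi_T$. By Proposition 3.2.1, every class is negligible for this orbit. This holds for every orbit in $\Psi_\beta$, so Proposition 2.3.2 applies. ∎

**Corollary 4.2.2.** *Suppose that $0$ is the only elliptic class in $H_2(\pi)$. Then $Q=Q_0$ on all of homology. So $Q$ is a finite integral count of pure degree $2n(1-g-k^-)$ modulo $2N_0$, and*
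$$Q(\sigma_1\diamond\sigma_2)=Q\sigma_1\diamond Q\sigma_2,\qquad Q(\varkappa\sigma)=\varkappa Q\sigma.$$

The hypothesis holds for the following groups.

- *Residually free groups*, including free abelian groups, orientable surface groups and their products. Every nontrivial element acts without fixed points on the Cayley tree of a free quotient.
- *Subgroups of right-angled Artin groups.* A right-angled Artin group acts freely on the product of the Bass–Serre trees of its standard HNN splittings.
- *The fundamental group of the Kodaira–Thurston manifold.* An elliptic subgroup is killed by every homomorphism to $\mathbb Z$. It is therefore trivial or infinite cyclic.

### 4.3. Arbitrary symplectic manifolds.

**Theorem 4.3.1.** *Let $M$ be any closed connected symplectic manifold. Let $2g-2+k>0$, and let $A\in H_2(M)$ have image $\beta\ne0$ in $H_2(\pi)$.*

1. *The class $\Omega_{g,k,A}$ vanishes on the image of $H_q(\mathfrak J_{g,k^-,k^+};\mathbb Q)$ if $3q\le2g-4$.*
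2. *If $\beta$ is not elliptic, then $\Omega_{g,k,A}$ restricts to zero on $\mathcal M_{g,k}\times M^k$, in all degrees.*

*Proof.* The second statement is proved as Theorem 4.2.1, with Proposition 2.3.3 in place of Proposition 2.3.2.

For the first, choose a character $\chi:H_2(M)\to\mathbb C^*$. Over the complex Novikov field, put
$$Q_\beta=\sum_{A\mapsto\beta}\chi(A)\,T^{\omega(A)}\,\Omega_A.$$
The splitting, genus reduction and fundamental class axioms hold for the classes $\Omega_A$ by [Hi] Thm. 1.2. They give the gluing and capping relations used in §4.1, with quantum cohomology in place of $HF^*(M)$. An unstable surface arises there only when $q=0$, and that case follows directly from Propositions 3.3.1 and 2.3.3.

The proof of Theorem 4.1.3 now shows that $Q_\beta\sigma=0$ for every $\chi$. Only finitely many classes of a given area contribute, and characters separate them. So each $\Omega_A(\sigma)$ vanishes. ∎

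For aspherical manifolds this determines all the higher operations.

**Corollary 4.3.2.** *Suppose that $\omega$ vanishes on $\pi_2(M)$, and that $0$ is the only elliptic class in $H_2(\pi)$. Then every Gromov–Witten class of $M$ vanishes on $H_q(\mathcal M_{g,k};\mathbb Q)$ for all $q>0$.*

*Proof.* By Theorem 4.3.1 only spherical classes contribute. They have zero area, so only constant maps occur. Let $x_1,\dots,x_n$ be the Chern roots of $TM$, and let $\lambda_i$ be the Chern classes of the Hodge bundle. The constant maps contribute the class
$$\prod_{i=1}^n\ \sum_{r=0}^g(-1)^{g-r}\lambda_{g-r}\,x_i^r$$
on the small diagonal of $M^k$. Monomials of degree greater than $n$ in the $x_i$ vanish, so every remaining term contains $\lambda_g$ or $\lambda_{g-1}$.

For $g\ge2$, both classes vanish rationally on $\mathcal M_g$ by [L]. For $g=1$, the class $\lambda_1$ vanishes rationally on $\mathcal M_{1,1}$. So for $g\le1$ only a term of degree zero on $\mathcal M_{g,k}$ survives. ∎

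### 4.4. What remains.

The restriction to smooth domains cannot be removed. If $M$ is an elliptic curve, then $\Omega_{1,1,A}$ is nonzero on $\overline{\mathcal M}_{1,1}\times M$ for every class $A$ of positive degree, although $A$ is not elliptic in the sense of §4.2.

The best possible statement for smooth domains would be that $Q_\beta=0$ on homology for every $\beta\ne0$ and every fundamental group. We neither prove nor disprove this. By the theorems above, a counterexample over a field must have $\beta$ elliptic and $3q>2g-4$. If $k\ge1$, it must also take values in the kernel of $\mathsf E^2$.
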